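\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Prob}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tw}{tw}

\title{Flip Connectivity for Domino Tilings of the Three-Dimensional Torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The flip, which turns two adjacent parallel dominoes, is the simplest local move on domino tilings. On a three-dimensional torus it conserves two statistics, the flux and the twist, but tilings that agree in both need not be connected by flips. Freire, Klivans, Milet and Saldanha conjectured that on the cubical torus of side $n$ they are connected with probability tending to one. We prove this conjecture, with failure probability at most $e^{-c(\log n)^2}$. We also show that every exceptional pair becomes connected after a number of refinements that does not depend on $n$. The proof builds paths in an expanded space, where dominoes may have negative weight and the twist may drift, and then converts them into sequences of flips.
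\end{abstract}

\maketitle

\section{Introduction}

Any two domino tilings of a simply connected planar region are connected by flips \cite{Thu}, so flips can be used to sample tilings at random. This fails in three dimensions, even for boxes. Milet and Saldanha \cite{MS} explained the failure by a flip invariant, the \emph{twist}; a related invariant appears in the physics of dimers \cite{FHNQ}. On a region with nontrivial homology there is a second invariant, the \emph{flux}.

Freire, Klivans, Milet and Saldanha \cite{FKMS} proved that these are the only obstructions if the tilings may be \emph{refined}, by cutting every cube into $5^3$ smaller cubes, sufficiently many times. In \cite[Section 10]{FKMS} they point out that their results give no bound on the number of refinements. They also conjecture, on the basis of experiments, that on the cubical torus $\Z^3/n\Z^3$ refinement is almost never needed: the probability that two tilings with the same flux and twist are connected by flips should tend to $1$. We prove this conjecture (Theorem~\ref{t:random}). We also show that on these tori an absolute constant number of refinements always suffices (Theorem~\ref{t:refine}).

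The closest earlier work concerns cylinders $\mathcal D\times[0,N]$ over a fixed disk. Saldanha \cite{Sal1} showed that for rectangles with sides at least $3$, tilings of equal twist become connected once enough empty floors are added. In \cite{Sal2} he deduced the analogue of the conjecture for fixed $\mathcal D$ and $N\to\infty$. See \cite{Mar} for other disks, \cite{KS1} for higher dimensions and \cite{KS2} for a survey. With a fixed base, empty floors occur by chance, whereas here the base grows with the height. For large cubes, Hartarsky, Lichev and Toninelli \cite{HLT} proved that the components under flips and one further move, the trit, are not too small.

Our approach comes from the work of Mart\'in del Campo, Cepeda and Uhler \cite{MCU} on exact tests for the Ising model. They connect configurations by simple swaps in a slightly expanded sample space, steer toward a canonical configuration, and store the surplus of the conserved statistic in isolated singletons. We expand the space in two ways. We allow negative weights, as in \cite{JM}, and project back by a local repair. We also let the twist drift, and store the surplus in small isolated patterns called hopfions. The resulting large local moves still have to be carried out by flips. For this we grow a canonical region from a small seed, much like a critical droplet in bootstrap percolation \cite{AL}. Our main outside inputs are Saldanha's theorem for the $8\times8$ square, the strict concavity of the dimer entropy proved by Chandgotia, Sheffield and Wolfram \cite{CSW}, and the chessboard estimate \cite{FILS}.

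Section~\ref{s:back} fixes notation and gives a formula for the twist. Section~\ref{s:conn} contains the main result, a deterministic criterion for flip connectivity. We apply it to random tilings in Section~\ref{s:random} and to refinements in Section~\ref{s:refine}. The technical proofs are collected in two appendices.

\section{Background}\label{s:back}

\subsection{Tilings and the twist}
Let $n\ge4$ be even and let $\T$ be the cubical complex with vertex set $(\Z/n\Z)^3$. Its squares are called \emph{plaquettes}. A vertex is black if its coordinate sum is even, and white otherwise. A \emph{tiling} is a perfect matching, and its edges are \emph{dominoes}. A \emph{flip} replaces two opposite edges of a plaquette by the other two. Distances are in the maximum norm unless stated otherwise.

We orient each domino from black to white and regard a tiling as a $1$-chain. Let $V$ be the tiling that matches $(x,y,2k)$ with $(x,y,2k+1)$. The flux of $T$ is the homology class of $T-V$.

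A \emph{signed tiling} is a real $1$-chain $y$ with $\partial y=\partial V$. Its \emph{weight} $y[e]$ is the coefficient of the edge $e$ oriented from black to white. The weights at each vertex sum to $1$, and tilings are the integer signed tilings with nonnegative weights. Let $u$ be the signed tiling with all weights $1/6$. Otherwise, coefficients refer to the positive coordinate directions. We write $|y|$ and $\|y\|$ for the maximum and the sum of the absolute coefficients. A \emph{filling} of a cycle $z$ is a $2$-chain $A$ with $\partial A=z$.

We handle the twist through a discrete helicity; compare \cite{KhS}. For a plaquette $p$ with normal $e_i$, let $\varphi_p(y)$ be the mean coefficient of $y$ on the eight edges parallel to $e_i$ that meet a corner of $p$. Put $\pair Ay=\sum_pA(p)\varphi_p(y)$. For $2$-chains $A,B$, a $3$-chain $K$ and a signed tiling $y$,
\begin{equation}\label{e:sym}
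\pair A{\partial B}=\pair B{\partial A},\qquad \pair{\partial K}y=0 .
\end{equation}
The first identity holds because $\partial$ is the discrete curl, which is symmetric and commutes with the averaging. For the second, the value on a unit cube is one eighth of the total outflow of $y$ at its corners, which is zero. Define
\[
\tw(y,A)=\pair A{2y+\partial A}.
\]
By \eqref{e:sym},
\begin{equation}\label{e:cocycle}
\tw(y,A+B)=\tw(y,A)+\tw(y+\partial A,B).
\end{equation}
Write $T_0\equiv T_1$ if $T_1-T_0$ has an integer filling $A$ with $\tw(T_0,A)=0$. This is an equivalence relation, and flips stay within a class.

\begin{lem}\label{l:twist}
If $T_0$ and $T_1$ have the same flux and twist in the sense of \cite{FKMS}, then $T_0\equiv T_1$, and the same relation holds between their $k$-fold refinements for every $k$. There are at most $n^{O(1)}$ classes.
\end{lem}

If $T$ and $T'$ agree outside a cube that does not wrap around $\T$, put $\delta(T,T')=\tw(T,A)$, where $A$ fills $T'-T$ inside the cube. By \eqref{e:sym} this does not depend on $A$. It vanishes for a flip and changes sign under reflections.

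A \emph{trit} exchanges the two perfect matchings of the hexagon left by deleting two opposite corners of a unit cube. Fill it with the three faces at a deleted corner. The six edges of the hexagon contribute $\pm6/8$, and the domino at that corner contributes $\pm 2/8$ with the same sign. So $\delta=\pm1$.

The $3\times3\times2$ box has two mirror-image tilings without flips. Each is one trit and some flips away from the vertical tiling \cite{Sal1}. Padding them with vertical dominoes gives two tilings of the $4\times4\times4$ cube, the \emph{hopfions}, with $\delta=1$ and $\delta=-1$ relative to $V$.

\subsection{Calm tilings and rays}
Let $\bar y^R$ be the average of the translates of $y$ by the vectors in $\{0,\dots,R-1\}^3$. For even $R$ we have $\bar V^R=\bar u^R=0$. Telescoping gives $|\overline{\partial A}^R|\le4|A|/R$. Sweeping a cycle $z$ along the translations gives a $2$-chain $H_Rz$ with
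\begin{equation}\label{e:prism}
z=\bar z^R+\partial H_Rz,\qquad |H_Rz|\le3R|z|.
\end{equation}
Taking $R=n$ shows that a null-homologous cycle has a filling with $|A|\le3n|z|$. Coning along coordinate paths shows that an integer cycle in a cube of side $\ell$ has an integer filling in that cube with
\begin{equation}\label{e:cone}
|A|\le\|z\|,\qquad \|A\|\le2\ell\|z\|.
\end{equation}

\begin{defn}
Let $R$ be even. A signed tiling $y$ is \emph{$(\eps,R)$-calm} in a region $\Lambda$ if every coefficient of $\bar y^R$ that involves only edges of $\Lambda$ is at most $\eps$ in absolute value.

A \emph{ray} of length $\ell$ in direction $e_3$ is a sequence of dominoes $\{(v_{k-1},t+k),(v_k,t+k)\}$, $k=1,\dots,\ell$, with all $v_k-v_{k-1}$ in $\{\pm e_1,\pm e_2\}$ and with the two signs fixed along the ray. Rays in directions $e_1,e_2$ are defined likewise.

A tiling is \emph{$(\eps,r)$-good} in $\Lambda$ if it is $(\eps,r)$-calm in $\Lambda$ and $\Lambda$ contains no ray of length $r$.
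\end{defn}

If a tiling $M$ is $(\eps,r)$-calm in $\Lambda$ and $R\ge r$, then
\begin{equation}\label{e:calm}
M+\partial A\ \text{ is }\ \bigl(\eps+O(r+|A|)/R,\;R\bigr)\text{-calm in }\Lambda.
\end{equation}
Constants in $O(\cdot)$ are absolute. Constants $C$ and $c$ may depend on $b$ and $\eps$, which are fixed below.

\section{Connecting tilings by flips}\label{s:conn}

Some hypothesis is needed: the $8\times8\times4$ torus has a tiling with the flux and twist of $V$ that admits no flip \cite[Section 3]{FKMS}. We first introduce the canonical tilings toward which we move. The proofs of Lemmas~\ref{l:twist}, \ref{l:wired}, \ref{l:wave} and \ref{l:repair} and of Propositions~\ref{p:interp} and \ref{p:local} are in Appendix~\ref{a:det}.

\subsection{Wired tilings}
Fix a large even constant $b$. Cut each coordinate circle into intervals that start at even coordinates and have even lengths between $b$ and $2b$. This cuts $\T$ into \emph{blocks}, and each block into $2\times2\times2$ \emph{bricks}. The midpoints of the intervals span a coarse cubical torus $\T'$, of side $n'$, with one vertex in each block. Let $\sigma$ be the subdivision map from chains on $\T'$ to chains on $\T$. Let $\pi$ be the chain map that collapses each block to its vertex.

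A \emph{wire} is a directed path of bricks. Consecutive bricks are joined by one domino oriented along the wire. Each brick on the wire thus loses one white and one black vertex, and its other six vertices are matched inside it.

Let $g$ be an integer cycle on $\T'$ with $|g|\le10$. Through each face of each block send as many wires as $g$ prescribes, using ten fixed ports near the middle of the face. The wires run straight, along fixed lines of vertices, to a junction of size $O(1)$ at the center of the block. There the incoming wires are joined to the outgoing ones by disjoint paths, by a rule that depends only on the values of $g$ at this block. This is possible because we are in three dimensions. Outside the junctions, bricks on a wire are tiled parallel to the wire. Bricks on no wire are tiled as in $V$.

Each block contains at least $b^3/100$ disjoint $4\times4\times4$ \emph{cells}, made of bricks that avoid all possible wires and the boundary of the block. Let $j$ assign $-1$, $0$ or $1$ to each cell, and let $J(j)$ be the sum of these values. Inserting the corresponding hopfions gives a tiling $\Theta(g,j)$. A tiling is \emph{wired} on a region if it follows this recipe there.

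\begin{lem}\label{l:wired}
Wired tilings have the following properties.
\begin{enumerate}
\item[(a)] Consider the \emph{slab} of thickness $4$ around a plane between blocks. Flips inside its bricks make all dominoes that meet it perpendicular to the plane.
\item[(b)] There is no ray of length $3b$.
\item[(c)] We have $\Theta(g,j)=V+\sigma g+\partial E(g,j)$. Here $E$ is a sum of integer chains, one for each block, bounded by $C$, supported near that block, and determined by $g$ and $j$ at that block. If $g'=g+\partial a$ and $A=\sigma a+E(g',j')-E(g,j)$, then
\begin{equation}\label{e:twist}
\tw(\Theta(g,j),A)=\pair a{g+g'}+e(g')-e(g)+J(j')-J(j),
\end{equation}
where $e(g)$ is a sum over the blocks of local terms of size $O(b^2)$.
\end{enumerate}
\end{lem}

For large $b$, the cells can therefore absorb the error $e$. Larger amounts of twist are stored in the following chains.

\begin{lem}\label{l:wave}
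There is $\kappa>0$ such that, for large $m$, every cube of side $m$ in $\T'$ supports real $2$-chains $\beta_+$ and $\beta_-$ that vanish near its boundary and satisfy
\[
|\beta_\pm|=O(m),\qquad |\partial\beta_\pm|\le1,\qquad \pm\pair{\beta_\pm}{\partial\beta_\pm}\ge\kappa m^4 .
\]
\end{lem}

\subsection{The expanded space}
Among signed tilings it is easy to pass from one tiling to another: cut off a filling of their difference. The next lemma removes the negative weights that this creates. It is a variant of the patching theorem of \cite{CSW}, with a different proof.

\begin{lem}\label{l:repair}
Let $y$ be an integer signed tiling with $|y|\le a$, and let $Z$ be a set of edges in a cube of side $\ell$. Let $w\ge CaR\log(aR\ell)$ with $\ell+4w<n$. Suppose that $y$ is $(1/12,R)$-calm within distance $2w$ of $Z$. Then there is an integer signed tiling $y'$ that equals $y$ farther than $w$ from $Z$, has $y'[e]\ge0$ on $Z$, and has $y'[e]\ge\min(y[e],0)$ everywhere.
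\end{lem}

Put $\eps_0=1/(100b^2)$. Given $\eps\le\eps_0$ and a sufficiently large even $r$, set
\[
L=r^{300},\qquad s=L^5 .
\]
For $n\ge s$, cut $\T$ by planes between blocks into \emph{chambers} with sides between $L$ and $2L$. The \emph{core} of a chamber is a cube of blocks, of side about $L/2$, in its middle.

\begin{prop}\label{p:interp}
Let $M$ be $(\eps,r)$-good in $\Lambda$, which is a cube or all of $\T$. There is a cycle $g$ on $\T'$ such that, for every set $S$ of chambers at distance at least $L^2$ from $\T\setminus\Lambda$, there is a tiling $T_S$ with the following properties.
\begin{enumerate}
\item[(i)] We have $T_\emptyset=M$. At all points whose $L/10$-neighborhood is covered by $S$, we have $|g|\le3$ and $T_S=\Theta(g,0)$.
\item[(ii)] We have $T_S=M+\partial A$, where $|A|\le L^4$ and $A$ is supported within $CL$ of $S$.
\item[(iii)] The cycle $T_{S\cup\{Q\}}-T_S$ vanishes on the cores of $S$. It has a filling with $\|A\|\le L^4/r$, supported within $CL$ of the chamber $Q$.
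\item[(iv)] There is no ray of length $L$ in $\Lambda$. This remains true if $T_S$ is replaced by other wired tilings inside the cores of $S$.
\end{enumerate}
\end{prop}

\subsection{Realizing local moves by flips}
Regard the third coordinate as time and the points of $(\Z/n\Z)^2$ as \emph{sites}. A \emph{trajectory} of a tiling is a sequence of sites $v_t$ such that, for each $t$, either $v_{t-1}=v_t$ or $\{(v_{t-1},t),(v_t,t)\}$ is a domino. Given a set $U$ of sites at time $t_0$, its \emph{shadow} at time $t_1\le t_0$ is the set of all $v_{t_1}$ over trajectories with $v_{t_0}\in U$.

The next result says that a local move of zero twist can be made by flips when its shadow falls on a wired region. The same statement holds in each of the six coordinate directions.

\begin{prop}\label{p:local}
Let $s$ be even and sufficiently large, with $H:=s^{10}\le n/10$. Let $T$ and $T'$ agree outside a cube of side $s$ at times $(t_0,t_0+s]$. Let $U$ be the square of side $s^2$ concentric with the base of this cube. Suppose that
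\begin{enumerate}
\item[(i)] $T$ is $(1/10,s)$-calm within distance $s^2$ of the cube;
\item[(ii)] for some $t_1$ with $0\le t_0-t_1\le2n/3$, the tiling $T$ is wired within distance $2H$ of the shadow of $U$ at time $t_1$.
\end{enumerate}
Then $\delta(T,T')$ is an integer. If it is zero, then $T$ and $T'$ are connected by flips.
\end{prop}

\subsection{The main connectivity result}
Without long rays, shadows spread at less than unit speed. This gain allows a wired region to enlarge itself.

\begin{prop}\label{p:grow}
Let $\eps,r,L,s$ be as in Proposition~\ref{p:interp}. Let $\Lambda$ be either a cube of radius $N\ge s^{13}$ about a point $o$, or all of $\T$ with $n\ge s^{13}$. Let $M$ be $(\eps,r)$-good in $\Lambda$ and wired within distance $s^{12}$ of $o$.

Then $M$ is connected by flips to a tiling $M'=M+\partial A$ with $|A|\le2L^4$ that is $(2\eps,s)$-good in $\Lambda$. If $\Lambda$ is a cube, then $A$ is supported within $N/2$ of $o$, and $M'$ is wired within $N/20$ of $o$. If $\Lambda=\T$, then $M'=\Theta(g,j)$ with $|g|\le6$ and $J(j)=O(b^2n'^3)$.
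\end{prop}

\begin{proof}
Take $o$ as the origin. We add chambers to $S$ in increasing order of the $\ell_1$-distance $D$ of their centers from $o$. If $\Lambda$ is a cube, we stop at $D=N/4$. The current tiling $T$ will be $T_S$, altered in the cores of $S$ to other wired tilings with $|g|\le6$, by a filling bounded by $CL$. By Proposition~\ref{p:interp} and \eqref{e:calm}, $T$ is $(2\eps,s)$-calm and has no ray of length $L$ in $\Lambda$.

Let $Q$ be the next chamber. We claim that Proposition~\ref{p:local} applies to any change of $T$ within distance $CL$ of $Q$. Only hypothesis (ii) needs proof.

If $D<s^{11}$, take $t_1=-4s^{11}$. The shadow lies within $7s^{11}$ of $o$, and all changes so far lie within $2s^{11}$ of $o$. So near the shadow $T$ equals $M$ and is wired.

If $D\ge s^{11}$, we may assume by symmetry that the center of $Q$ has height at least $D/3$, and we take $t_1=0$. Fix a quadrant of horizontal directions. Among any $L$ consecutive steps of a trajectory, at least one fails to advance into that quadrant, since otherwise these steps form a ray. Hence every point of the shadow has $\ell_1$-norm at most
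\[
D+2s^2+1-(D/3-s)/L\le D-10H .
\]
Since $T$ is wired in the $\ell_1$-ball of radius $D-10L$, the claim follows.

Let $T^0=T+T_{S\cup\{Q\}}-T_S$ and $\delta_0=\delta(T,T^0)$. Then $|\delta_0|\le2L^4/r$. The core of $Q$ has $m\ge L/(5b)$ blocks per side, so $|\delta_0|\le\kappa m^4$. Take the chain $\beta$ of Lemma~\ref{l:wave} in this core, with the sign of $-\delta_0$. The polynomial
\[
q(\alpha)=2\alpha\pair\beta g+\alpha^2\pair\beta{\partial\beta}
\]
vanishes at $0$. At one of $\alpha=\pm1$ it has the sign of $-\delta_0$ and absolute value at least $\kappa m^4$. So $q(\alpha)=-\delta_0$ for some $|\alpha|\le1$.

Round $\alpha\beta$ to the nearest integer chain $a$, and replace $g$ by $g+\partial a$ in the core. Then $|g+\partial a|\le3+1+2=6$. By \eqref{e:twist}, the resulting tiling $T^1$ has $\delta(T,T^1)=O(b^2m^3)$, and this is an integer by the claim. The core has at least $b^3m^3/100$ cells, so we can cancel it exactly with hopfions. By Proposition~\ref{p:local}, the new tiling is connected to $T$ by flips. This completes the step, and the proposition follows.
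\end{proof}

Let $C_1=18000$, so that $s^{12}=r^{C_1}$. Call a tiling \emph{$(\eps,r)$-admissible} if it is $(\eps,r)$-good in $\T$ and wired on some cube of radius $r^{C_1}$.

\begin{thm}\label{t:main}
There are constants $\eps>0$ and $r_0$ such that the following holds for all even $r\ge r_0$ and $n\ge r^{2C_1}$. Any two $(\eps,r)$-admissible tilings $T_0\equiv T_1$ are connected by flips.
\end{thm}

\begin{proof}
By Proposition~\ref{p:grow}, we may assume that $T_i=\Theta(g_i,j_i)$ is $(2\eps,s)$-calm, with $|g_i|\le6$ and $J(j_i)=O(b^2n'^3)$. Every closed integer $2$-chain on $\T$ is, up to a boundary, the image under $\sigma$ of one on $\T'$. So we can choose an integer filling $a$ of $g_1-g_0$ for which \eqref{e:twist} vanishes. Then
\[
\tau:=\pair a{g_0+g_1}=O(b^2n'^3).
\]

By \eqref{e:sym}, the number $Y=\pair a{\partial a}$ can be computed from any real filling of $g_1-g_0$. Since $g_i=\pi(T_i-V)$, \eqref{e:prism} writes $g_i$ as a cycle of size $O(b^2\eps)$ plus the boundary of a chain of size $Cs$. Hence $g_1-g_0$ has a filling of size $O(b^2\eps n')+Cs$. If $\eps$ is small enough, then $|Y|\le\kappa(n'/4)^4$.

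Apply Lemma~\ref{l:wave}, with the sign of $Y$, in three disjoint cubes of side at least $n'/4$. Some linear combination $\beta$ of the three chains, with largest absolute coefficient $1$, satisfies $\pair\beta{g_0}=\pair\beta{g_1}=0$. It has $|\partial\beta|\le1$ and $0\le Y/\pair\beta{\partial\beta}\le1$. For $0\le t\le1$ put
\[
a_t=ta+\alpha(t)\beta,\qquad \alpha(t)^2=t(1-t)Y/\pair\beta{\partial\beta}.
\]
Then $a_0=0$, $a_1=a$ and $|g_0+\partial a_t|\le6.5$. Moreover,
\begin{equation}\label{e:level}
\pair{a_t}{2g_0+\partial a_t}=t\tau-t(1-t)Y+\alpha(t)^2\pair\beta{\partial\beta}=t\tau .
\end{equation}

Follow this path by integer chains $a^0=0,a^1,\dots,a^p=a$. Choose them so that consecutive chains differ by $\pm1$ on one plaquette and each is within $3/4$ of some $a_t$. The cycles $g^k=g_0+\partial a^k$ satisfy $|g^k|\le10$. Define $J^k$ by
\[
\pair{a^k}{g_0+g^k}+e(g^k)-e(g_0)+J^k-J(j_0)=0 .
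\]
By \eqref{e:level}, $J^k=O(b^2n'^3)$, which is less than half the number of cells. Also $J^{k+1}-J^k=O(b^2)$, which is less than the number of cells in one block.

By Lemma~\ref{l:wired}(c), every wired tiling is $(1/10,s_0)$-calm for a large constant $s_0$. So Proposition~\ref{p:local}, with $t_1=t_0$, applies to every change of a wired tiling within a few neighboring blocks. In particular, flips can transfer a unit of $j$ between cells in the same block or in adjacent blocks. They therefore connect all $\Theta(g,j)$ with the same $g$ and the same $J(j)$.

Suppose that we have reached a tiling $\Theta(g^k,j)$ with $J(j)=J^k$. Empty the cells of one block next to the plaquette where $a^k$ and $a^{k+1}$ differ. Then change $g^k$ to $g^{k+1}$ and put hopfions of total value $J^{k+1}-J^k$ in that block. This number is an integer by Proposition~\ref{p:local}. By \eqref{e:twist} the change has $\delta=0$, so it can be made by flips. We finally reach $g^p=g_1$ and $J^p=J(j_1)$, and hence $T_1$.
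\end{proof}

\section{Random tilings}\label{s:random}

Let $\Prob$ be the uniform measure on tilings of $\T$. The following lemma is proved in Appendix~\ref{a:prob}.

\begin{lem}\label{l:good}
Fix $\eps\le\eps_0$. Let $n$ and $r$ be large and even, and let $N\ge r$. Let $\Lambda_1,\dots,\Lambda_k$ be cubes of radius $N$. Suppose that the concentric cubes $\Lambda_i^+$ of radius $2N$ are disjoint and lie in a cube of side $n^{1/4}$. Then
\[
\Prob\bigl(T\text{ is $(\eps,r)$-good in none of the }\Lambda_i\bigr)\le2\,(CN^3e^{-cr})^k .
\]
\end{lem}

The wired cube required in Theorem~\ref{t:main} is too large to occur by chance. We find a much smaller one in an unusually good neighborhood and enlarge it.

\begin{prop}\label{p:typical}
Let $\eps$ be as in Theorem~\ref{t:main} and let $r_2=2\lceil\log n\rceil^2$. For large $n$, with probability at least $1-e^{-c(\log n)^2}$, a uniform tiling is connected by flips to an $(\eps,r_2)$-admissible tiling.
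\end{prop}

\begin{proof}
By Lemma~\ref{l:good} with $k=1$ and a union bound, $T$ is $(\eps/4,r_2)$-good in $\T$ with the stated probability.

Let $r_1=2\lceil\log\log n\rceil^2$, $s_1=r_1^{1500}$, $N=r_2^{2C_1}$ and $k=\lfloor\sqrt n\rfloor$. Choose cubes $\Lambda_1,\dots,\Lambda_k$ as in Lemma~\ref{l:good}. Let $G$ be the number of them in which $T$ is $(\eps/4,r_1)$-good. Since $CN^3e^{-cr_1}\to0$, the lemma and a union bound over subsets give $\Prob(G<k/2)\le e^{-k}$.

Call $\Lambda_i$ \emph{seeded} if $T$ is $(\eps/2,s_1)$-good in $\Lambda_i$ and wired within $s_1^{C_1}$ of its center. If $T$ is $(\eps/4,r_1)$-good in $\Lambda_i$, then Proposition~\ref{p:interp} makes $\Lambda_i$ seeded by a change in a fixed cube of volume $(\log\log n)^C$. This map is at most $1/q$-to-one, where $q=n^{-o(1)}$.

Condition on all dominoes that are not contained in one of the $\Lambda_i^+$. The cubes become independent, and each is seeded with at least $q$ times the probability that it is good. Therefore
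\[
\Prob(\text{no cube is seeded})\le\mathbb E(1-q)^G\le e^{-k}+e^{-qk/2}.
\]

Apply Proposition~\ref{p:grow} in a seeded cube, with $s_1$ in place of $r$. The resulting tiling is wired on a cube of radius $N/20\ge r_2^{C_1}$. It differs from $T$ by the boundary of a chain of size $(\log\log n)^C$, so it is $(\eps,r_2)$-calm. A ray of length $r_2$ would either lie in the seeded cube or avoid all changes, and both cases are excluded.
\end{proof}

\begin{thm}\label{t:random}
Let $T_0$ and $T_1$ be independent uniform tilings of $(\Z/n\Z)^3$, with $n$ even and large. Then
\[
\Prob\bigl(T_0,T_1\text{ are connected by flips}\mid\text{same flux and twist}\bigr)\ge1-e^{-c(\log n)^2}.
\]
\end{thm}

\begin{proof}
By Theorem~\ref{t:main} and Proposition~\ref{p:typical}, the probability that $T_0\equiv T_1$ but the tilings are not connected is at most $2e^{-c(\log n)^2}$. By Lemma~\ref{l:twist}, this also bounds the probability that they have the same flux and twist but are not connected.

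There are $n^{O(1)}$ classes, so $\Prob(T_0\equiv T_1)\ge n^{-O(1)}$ by the Cauchy--Schwarz inequality. Hence $T_0$ and $T_1$ are connected with probability at least $n^{-O(1)}$. Connected tilings have the same flux and twist, so the conditioning event has at least this probability.
\end{proof}

\section{Application to refinements}\label{s:refine}

The refinement of a tiling replaces each domino by the $5\times5\times10$ box that it occupies in the finer grid, tiled by dominoes parallel to it.

\begin{thm}\label{t:refine}
There is an absolute constant $k$ such that, for every even $n\ge4$, any two tilings of $(\Z/n\Z)^3$ with the same flux and twist are connected by flips after $k$ refinements.
\end{thm}

\begin{proof}
Call a box \emph{columnar} if it is tiled by itself with parallel dominoes. A $k$-fold refinement consists of columnar boxes with sides at least $5^k$.

Inside one of them, flips turn a large sub-box into a columnar box whose dominoes are horizontal and start at even coordinates. Further flips make a sub-box of that one agree with $V$. For $5^k\ge r^{2C_1}$ we obtain a tiling that is wired on a cube of radius $r^{C_1}$. It still consists of columnar boxes, and a cube of radius $r$ meets $O(1)$ of them.

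In a columnar box neighboring lines carry opposite flows, so the tiling is $(O(1/r),r)$-calm. Two consecutive dominoes of a ray cannot lie in the same columnar box. A ray is monotone in each coordinate, so it does not return to a box, and its length is $O(1)$. Thus the tiling is $(\eps,r)$-admissible for a suitable constant $r$. Now apply Lemma~\ref{l:twist} and Theorem~\ref{t:main}.
\end{proof}

We have not tried to optimize $k$, and the proofs use that the torus has no boundary.

\appendix

\section{Proofs of the deterministic statements}\label{a:det}

\subsection{Proof of Lemma~\ref{l:twist}}
By \cite[Theorem 1(b)]{FKMS}, tilings with the same flux and twist have refinements that are connected by flips. So for the first statement it suffices to show that $T_0\equiv T_1$ if and only if the refinements satisfy $T_0'\equiv T_1'$.

In this proof, $\sigma$ is the subdivision map onto the centers of the refined cubes. The boundary of $T'-\sigma T$ does not depend on $T$. Let $B$ be a real chain with this boundary that is supported inside the refined cubes and is invariant under the symmetries of each. In each refined domino, $T'-\sigma T-B$ is a cycle. Fill it there, and let $F(T)$ be the sum of these fillings.

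Reflecting each refined domino in a plane through its axis shows that $\tw(\sigma T+B,F(T))=0$. The symmetry of $B$ gives $\pair{\sigma A}B=0$, and the definition of the pairing gives $\pair{\sigma A}{\sigma T}=\pair AT$. Hence, if $A$ fills $T_1-T_0$, then
\[
A'=\sigma A+F(T_1)-F(T_0)
\]
fills $T_1'-T_0'$, and $\tw(T_0',A')=\tw(T_0,A)$ by \eqref{e:cocycle}.

The chain $B$ differs from an integer chain by boundaries inside single cubes, and these cancel in $F(T_1)-F(T_0)$. So if $A$ is an integer chain, then so is $A'$ up to a boundary. Since $\sigma$ is an isomorphism on homology, every integer filling of $T_1'-T_0'$ arises in this way up to a boundary. This proves the equivalence.

There are $O(n^6)$ values of the flux. Fix a tiling $T_0$ with a given flux. For every $T$ with that flux, contracting along coordinate paths gives an integer filling $A$ of $T-T_0$ with $|A|\le n^{O(1)}$. The value $\tw(T_0,A)$ lies in $\frac18\Z$ and has size at most $n^{O(1)}$. Equal values give equivalent tilings. \qed

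\subsection{Proof of Lemma~\ref{l:wired}}
Only wires perpendicular to the plane meet the slab, and any brick on no wire can be flipped to the required direction. This gives (a).

In a slab perpendicular to the direction of a ray, all dominoes parallel to the slab lie inside bricks. Three consecutive dominoes of the ray would then lie over one $2\times2$ square, which is impossible. This gives (b).

Across each face of a block, the wires and $\sigma g$ carry the same net flow. Adding and subtracting short paths next to the faces therefore splits $\Theta(g,0)-V-\sigma g$ into one cycle for each block, with $\|z\|=O(b)$. By \eqref{e:cone} each has a filling with $\|A\|=O(b^2)$. Let $E(g,0)$ be the sum of these fillings, and add fillings of the hopfions to obtain $E(g,j)$.

Put $e(g)=\tw(V+\sigma g,E(g,0))$. We have $\pair{\sigma a}{\sigma g}=\pair ag$, and $\varphi_p(V)=0$ for all $p$. So \eqref{e:twist} follows from \eqref{e:cocycle}. \qed

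\subsection{Proof of Lemma~\ref{l:wave}}
Let $\psi\ne0$ be smooth with compact support in $(0,1)^3$, and let $F=\psi(x)(\cos x_3,\mp\sin x_3,0)$. Then $F\cdot\operatorname{curl}F=\pm\psi^2$. Scale $\psi$ so that $|\operatorname{curl}F|\le1/2$. On the plaquette with center $x$ and normal $e_i$, put $\beta_\pm=mF_i(x/m)$. The coefficients of $\partial\beta_\pm$ are those of $\operatorname{curl}F$ up to $O(1/m)$. Hence $\pair{\beta_\pm}{\partial\beta_\pm}=\pm m^4\int\psi^2+O(m^3)$. \qed

\subsection{Proof of Lemma~\ref{l:repair}}
Let $A=-H_R(y-u)$. Then $|A|\le6aR$, and $y+\partial A=u+\bar y^R$ has weights at least $1/12$ within distance $w$ of $Z$. Let $\lambda$ be a large constant times $aR$, and let $\eta=e^{-(w-1)/\lambda}$. For an edge or plaquette whose center is at distance $d$ from the centers of the edges of $Z$, put
\[
\chi=\max(e^{-d/\lambda}-\eta,\,0)/(1-\eta).
\]
If $p$ contains $e$, then $|\chi(p)-\chi(e)|=O(\chi(e)+\eta)/\lambda$. So $y''=y+\partial(\chi A)$ satisfies
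\[
y''[e]\ge(1-\chi(e))\,y[e]+\frac{\chi(e)}{12}-\frac{\chi(e)+\eta}{12}\ge l(e)-\eta ,
\]
where $l(e)=0$ on $Z$ and $l(e)=\min(y[e],0)$ elsewhere.

Let $\mathcal E$ be the set of edges within distance $w$ of $Z$. Then $y''=y$ off $\mathcal E$, and $\eta|\mathcal E|<1$ by the choice of $w$. We seek integer weights on $\mathcal E$ that are at least $l$ and have the same sums at the vertices as $y$. This is a bipartite transportation problem with integer data, so it is solvable if Hall's inequalities hold. The weights $y''$ show that no such inequality fails by more than $\eta|\mathcal E|<1$. Both sides are integers, so none fails. \qed

\subsection{Proof of Proposition~\ref{p:interp}}\label{a:interp}
\emph{A nearby wired tiling.} Let $z=M-V$, let $a$ be the nearest integer chain to $\pi H_rz$, and put $g=\pi z-\partial a$. By \eqref{e:prism}, $|g-\pi\bar z^r|\le2$. Hence $|g|\le2+4b^2\eps\le3$ at distance more than $2r$ from $\T\setminus\Lambda$. Contracting each block to its center gives an integer filling of $z-\sigma\pi z$ bounded by $C$. With Lemma~\ref{l:wired}(c), we obtain an integer chain $A_*$ such that
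\begin{equation}\label{e:near}
|A_*|\le Cr,\qquad M+\partial A_*=\Theta(g,0)\ \text{ farther than $3r$ from }\T\setminus\Lambda .
\end{equation}
This step uses only that $M$ is calm.

\emph{Construction of $T_S$.} Let $w=r^{260}$, $\rho=r^{270}$ and $L'=r^{280}$. Refine the grid of chambers to a \emph{fine grid} with spacings between $L'$ and $2L'$. A \emph{rib} of a chamber is the $\rho$-neighborhood of an edge of the fine grid that lies on its boundary. Let $\Omega$ be the union of the chambers of $S$ and their ribs. Its boundary $\partial\Omega$ lies in a fixed family of coordinate planes, in which parallel planes are at least $\rho$ apart.

Put $y_0=M+\partial(1_\Omega A_*)$. Its negative weights lie within distance $2$ of $\partial\Omega$. Color the chambers with $64$ colors so that chambers of the same color are at least $2L$ apart. For $k=1,\dots,64$, obtain $y_k$ from $y_{k-1}$ by applying Lemma~\ref{l:repair} in each chamber of color $k$. We use the parameters $R_k=r^{4k}$ and $w_k=r^{4k+2}$. The set $Z$ consists of the edges of the chamber within distance $2$ of $\partial\Omega$, and we take the lexicographically first repair.

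The lemma applies at each stage. Weights never drop below $-Cr$, so $|y_k|\le Cr$. The chain $y_0$ is calm at scale $R_k$ by \eqref{e:calm}. The earlier repairs lie within $w_{k-1}+2$ of the planes, so they change the averages by at most $Crw_{k-1}/R_k=C/r$.

Let $T_S=y_{64}$. This is a tiling, and it equals $y_0$ farther than $w$ from $\partial\Omega$, which gives (i). Each repair is a cycle with $\|z\|\le CrL^3$ in a cube of side $CL$, so (ii) follows from \eqref{e:cone}.

Adding $Q$ affects the repairs only within $CL$ of $Q$. They change by a cycle supported within $w$ of the planes, which thus has $\|z\|\le CrwL^3/\rho$. By \eqref{e:cone}, $T_{S\cup\{Q\}}-T_S$ has a filling with $\|A\|\le CrL^3+CrwL^4/\rho\le L^4/r$. This gives (iii).

\emph{Rays.} Suppose that $\Lambda$ contains a ray of length $L$, say in direction $e_3$. It stays within $w'=w+2r$ of $\partial\Omega$, since otherwise $r$ consecutive dominoes of it would form a ray of $M$ or of a wired tiling.

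A ray spends $O(d)$ steps within distance $d$ of a given horizontal plane or vertical line. So ours has a stretch of $10L'$ steps at distance at least $20L'$ from all edges and horizontal faces of chambers. Along this stretch it can come within $w'$ of only one face, which we take to lie in the plane $x_1=0$.

In the same way, any $L'$ consecutive steps include one at distance more than $2\rho$ from all lines of the fine grid. At such a step the ray is not near a rib. It must therefore be within $w'$ of that face, and the face belongs to a chamber of $S$. Since $x_1$ is monotone along the ray, $|x_1|\le w'$ between the first and the last such step of the stretch. In between, the ray crosses a horizontal plane of the fine grid. There it is within $w'$ of the axis of a rib, and so it is farther than $w'$ from $\partial\Omega$. This contradiction proves (iv). \qed

\subsection{Proof of Proposition~\ref{p:local}}
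We use a particle version of the floors and plugs of \cite{Sal1}.

\emph{Step 1: hops and words.} Put a token on the site $v$ at time $t$ in either of two cases: $(v,t)$ is black and matched to $(v,t+1)$, or $(v,t)$ is white and not matched to $(v,t+1)$. A horizontal domino at time $t$ is then a \emph{hop} of a token from its black end to its white end, which was empty. Sites in no hop are \emph{idle} and keep their state. Conversely, a schedule of legal hops comes from a tiling if tokens leave only from black vertices and each site is in at most one hop at a time.

We first note a rescheduling principle. Suppose that two tilings have the same hops in some time window, in the same order at each site, and agree outside that window. Then they are connected by flips. Indeed, the two times of a hop have the same parity. The earliest hop that must be made earlier has both its sites idle at the two preceding times, and two flips move it two units earlier. Hops that must be delayed are treated symmetrically.

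A \emph{word} is a sequence of legal hops. A word of length $\ell$ can be scheduled in $2\ell+2$ time units. Consider three relations on words:
\begin{itemize}
\item consecutive hops on disjoint sites commute;
\item a hop followed by its reverse cancels;
\item if a unit square holds tokens at exactly two opposite corners, then moving both clockwise equals moving both counterclockwise.
\end{itemize}
After rescheduling, each relation takes at most one flip. Conversely, every flip changes the word by these relations. Write $W\simeq W'$ if the words are related through words on $U$ of length at most $s^9/4$. If $U$ is otherwise idle for $s^9$ time units, then schedules of $W$ and $W'$ in that window are connected by flips.

\emph{Step 2: making room.} The times $(t_1-H,t_1]$ contain at least $s^9/4$ slabs. By Lemma~\ref{l:wired}(a), flips make all sites within $H+1$ of the shadow idle throughout these slabs.

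Let $P$ be the set of hops at times in $(t_1-H,t_0]$ from which a trajectory leads to $U$ at time $t_0$. Their sites lie within $H+1$ of the shadow. Within this time range, a hop that precedes a member of $P$ at a common site is also in $P$. Move each hop of $P$ earlier by four times the number of slabs below it. This preserves the order at every site, so it can be done by flips. Afterwards $U$ is idle at the times $(t_0-s^9,t_0]$.

The same flips apply to $T'$. By \eqref{e:cocycle}, they do not change $\delta(T,T')$.

Let $W$ and $W'$ be the words formed, in $T$ and $T'$, by the hops at times $t\in(t_0,t_0+s]$ whose sites lie within $t_0+s-t$ of the base of the cube. At each site these hops precede the other hops of that time interval, which are common to $T$ and $T'$. So $W$ and $W'$ have the same initial and final configurations, and they can be moved into the idle window. They have length $O(s^3)$ and lie on a square $U_0$ of side $3s+2$.

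The number of tokens on $U$ at time $t_0$ is $|U|/2$ plus the upward flow through $U$. This flow is within $O(s^3)$ of its average over $s$ neighboring times. By hypothesis (i), between one third and two thirds of $U$ is therefore occupied.

On a connected graph with $m$ vertices, two configurations with equally many tokens are joined by a word of length at most $m^2$. Let $U_1$ be the concentric square of side $20s$, and let $B_0$ be a $4\times4$ corner of it. Choose a word $\gamma$ on $U\setminus U_0$, of length at most $s^8$, after which exactly half of $U_1$ is occupied and $B_0$ carries a checkerboard pattern $\eta_0$. A hopfion with $\delta=1$ defines a closed word $h$ on $B_0$. It commutes with all hops outside $B_0$.

\emph{Step 3: circuits.} A \emph{circuit} is a closed word in which the only token, or the only empty site, of a unit square $p$ travels once around $p$. Consider any half-filled configuration on $U_1$ that equals $\eta_0$ on $B_0$. We show that every circuit $\lambda$ with $p\subset U_0$ satisfies $\lambda\simeq h^k$ for some $k=O(1)$.

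By \cite[Theorem 1]{Sal1}, the tilings of the boxes $[0,8]^2\times[0,2N]$, taken up to flips and added vertical floors, form an infinite cyclic group under concatenation. It is generated by a hopfion. Thus, on an $8\times8$ square carrying $\eta_0$, a closed word of bounded length is related to a bounded power of a hopfion word, through words of bounded length. Two translates of $h$ by even vectors inside such a square are related, because both are generators with $\delta=1$. So when all of $U_1$ carries $\eta_0$, each such translate in $U_1$ is related to $h$.

Let $B$ be an $8\times8$ square around $p$, aligned with $B_0$. A word on the connected set $U_1\setminus(p\cup B_0)$ leads to a configuration that equals $\eta_0$ outside $B$. This word commutes with both $\lambda$ and $h$. A word $d$ of bounded length on $B$ then leads to $\eta_0$, and $d^{-1}\lambda d\simeq h^k$ by the previous paragraph. Since $h$ commutes with $d$, we get $\lambda\simeq h^k$.

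\emph{Step 4: closed words.} Let $\Gamma$ be the Hamiltonian path of $U_0$ that runs along the rows alternately rightward and leftward. An edge not on $\Gamma$ lies in a unit square whose other edges are on $\Gamma$, except possibly for the parallel edge, which is nearer to the turn of $\Gamma$.

A hop along one edge of a unit square has the same effect as a word that uses each of the other three edges once. If the square holds two tokens, the two words are related by the third relation and a cancellation. Otherwise they differ by a circuit. Repeating this replacement, and using Step 3, we find that after $\gamma$ the closed word $WW'^{-1}$ is related to $h^jX$. Here $j=O(s^4)$, and $X$ is a closed word of length $O(s^4)$ on $\Gamma$.

If $X$ is nonempty, choose two opposite hops on a common edge that are as close together in $X$ as possible. No hop between them uses that edge. No hop between them uses an adjacent edge either, because the shared site would have to regain its state, and this would give a closer pair. So the two hops can be brought together and cancelled. Hence $X$ is related to the empty word, and $W\simeq\gamma h^j\gamma^{-1}W'$.

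Thus $T$ and $T'$ are connected by flips to two tilings that differ by $|j|$ hopfions of one sign. All flips after the rescheduling of $P$ take place in a cube that does not wrap around $\T$. Hence $\delta(T,T')=-j$, and both claims follow. \qed

\section{Proofs for random tilings}\label{a:prob}

Fix $\eta>0$. Call a cube of side $R$ \emph{rough} if, for some $i$, the coefficients of $T$ on the edges parallel to $e_i$ inside the cube have a sum of absolute value more than $\eta R^3$.

\begin{lem}\label{l:chess}
There is $c>0$ such that the following holds for all large $R$ and then all large $n$. Let $\mathcal Q$ be a set of cubes of a grid of mesh $R$, all lying in a cube of side $2n^{1/4}$. Then all cubes of $\mathcal Q$ are rough with probability at most $2\theta^{|\mathcal Q|}$, where $\theta=e^{-cR^3}$.
\end{lem}

\subsection{Proof of Lemma~\ref{l:chess}}
A \emph{pattern} on a box is a set of disjoint dominoes that cover the box and all meet it. Let $\mathcal N(B)$ be the number of patterns on $B$. By subadditivity, $h=\lim|B|^{-1}\log\mathcal N(B)$ exists as all sides grow, and $\mathcal N(B)\ge e^{h|B|}$.

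Patterns with the same set of dominoes crossing the boundary can be glued after reflection. Fixing the most common such set and gluing many copies gives $\log\mathcal N(B)\le h|B|+O(|\partial B|)$. Gluing eight copies shows that the torus of even side $n$ has $e^{hn^3+O(n^2)}$ tilings.

Let $\operatorname{ent}(v)$ be the largest entropy per vertex of a random tiling of $\Z^3$ that is invariant under even translations and has mean current $v$. By \cite{CSW}, this function is concave on the octahedron of possible currents and strictly concave in its interior. It is even, so $\operatorname{ent}(v)<\operatorname{ent}(0)\le h$ for $v\ne0$.

It follows that, for some $c>0$ and all large $R$, there are at most $e^{(h-2c)R^3}$ rough patterns on a cube of side $R$. Otherwise, fix the direction and sign of the roughness, choose such a pattern uniformly, and translate it by a random even vector. A weak limit would be invariant and have nonzero mean current. By subadditivity its entropy would be at least $h$, a contradiction.

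Given the dominoes that cross two antipodal planes between layers of vertices, the two halves of a torus are independent and have mirror-image laws. So the uniform measure is reflection positive. On a large torus whose side is an even multiple of $R$, all grid cubes are simultaneously rough with probability at most $\theta$ to the power of their number. The chessboard estimate \cite{FILS,Bis} then says that any $k$ of them are rough with probability at most $\theta^k$.

For general $n$, let $F$ be the event in the lemma. It is determined by a cube of side $\ell=O(n^{1/4})$ that is a union of grid cubes. Reflect repeatedly in the faces of this cube until its side is some $m\in(n/4,n/2]$. Put $K=(m/\ell)^3$. Reflection positivity gives $\Prob(F)^K\le\Prob(F_m)$, where $F_m$ says that $K|\mathcal Q|$ specified cubes are rough.

Let $\mathcal N_m$ be the number of patterns on the cube of side $m$ that satisfy $F_m$. Gluing eight of them, and applying the chessboard estimate on the torus of side $2m$, gives
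\[
\mathcal N_m\le\theta^{K|\mathcal Q|}e^{hm^3+O(n^2)} .
\]
The rest of $\T$ is a union of seven boxes, so $\Prob(F_m)\le\mathcal N_me^{-hm^3+O(n^2)}$. Therefore $\Prob(F)\le\theta^{|\mathcal Q|}e^{O(\ell^3/n)}\le2\theta^{|\mathcal Q|}$. \qed

\subsection{Proof of Lemma~\ref{l:good}}
Use Lemma~\ref{l:chess} with $\eta=\eps/4$ and a grid of large constant mesh $R_0$. Let $R$ be an even integer of order $R_0/\eps$, so large that a tiling is $(\eps,R)$-calm wherever there is no rough grid cube. Put $w=R^4$, $D=R^5$ and $p=\lfloor r/(100D)\rfloor-1$. Call a point \emph{clear} if no rough grid cube comes within $5D$ of it.

Let $X_i$ be the event that one of the following occurs.
\begin{itemize}
\item More than a fraction $\eps/4$ of the grid cubes that meet some cube of side $r$ in $\Lambda_i$ are rough.
\item There are $p$ points in $\Lambda_i$, at least half of them not clear, such that from each to the next one fixed coordinate increases by $100D$ and the others change by at most $100D$.
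\end{itemize}
The event $X_i$ is a union of events of the form ``all cubes of $\mathcal Q$ are rough'', and for these $\sum_{\mathcal Q}\theta^{|\mathcal Q|}\le CN^3e^{-cr}$. Indeed, each grid cube in the first case, and each point in the second, contributes only $D^{O(1)}$ choices, while $\theta=e^{-cR_0^3}$ and $R_0$ is large. By Lemma~\ref{l:chess},
\begin{equation}\label{e:X}
\Prob\Bigl(\bigcap_{i\in I}X_i\Bigr)\le2\,(CN^3e^{-cr})^{|I|}\qquad\text{for every set }I.
\end{equation}
If $X_i$ fails, then $T$ is $(\eps,r)$-calm in $\Lambda_i$. It remains to exclude rays.

\emph{Blocking a ray.} Suppose that a ray in direction $e_3$ passes through a clear point, which we take as the origin. Let $A_*$ be as in \eqref{e:near}, with $R$ in place of $r$, and let $\Omega=[-D,D]^2\times[-3w,3w]$. By \eqref{e:calm}, the chain $T+\partial(1_\Omega A_*)$ is $(1/12,R^2)$-calm near $\Omega$.

Apply Lemma~\ref{l:repair} along $\partial\Omega$. We obtain a tiling that equals $T$ outside $[-2D,2D]^2\times[-5w,5w]$ and is wired on $[-D/2,D/2]^2\times[-w,w]$. A ray is determined by its starting point, direction and signs. In the new tiling, our ray is unchanged up to height $-5w$, and it is then too close to the origin to miss the wired box. By Lemma~\ref{l:wired}(b), it ends within distance $D$ of the origin.

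\emph{Counting.} Condition on all dominoes that are not contained in one of the $\Lambda_i^+$. Fix a starting point, a direction and signs. Let $F$ be the event that $X_i$ fails and this ray has length at least $r$ in $\Lambda_i$. On $F$, at least $p/2$ of its $p$ points at spacing $100D$ are clear. Block the ray at any $j$ of these points; the changes are made in disjoint boxes.

From the outcome we can recover the original tiling and the chosen points in at most $K^j$ ways, where $K=e^{O(D^3)}$. To do so, follow the ray to its end, guess the first chosen point and the original dominoes around it, restore them, and continue. Hence the conditional probability of $F$ is at most $K^j/\binom{\lceil p/2\rceil}{j}$. For $j=\lfloor p/(4K)\rfloor$ this is at most $2^{-j}$.

Summing over the $O(N^3)$ rays, the conditional probability that $T$ is not good in $\Lambda_i$ is at most $CN^3e^{-cr}$ plus the conditional probability of $X_i$. The cubes $\Lambda_i^+$ are conditionally independent. Multiply these bounds over $i$, expand the product, take expectations, and apply \eqref{e:X}. \qed

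\end{document}
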